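\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\CSH}{\textsc{ConHalving}}
\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\sg}{\mathsf{sg}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\odeg}{out}
\DeclareMathOperator{\ideg}{in}

\title{A Short Proof of Hardness for Consensus-Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the $\epsilon$-approximate \emph{Consensus-halving} problem, an interval must be split into two portions whose values differ by at most $\epsilon$ for each of $n$ agents. Filos-Ratsikas, Frederiksen, Goldberg and Zhang \cite{FFGZ} showed that doing so with $n$ cuts, or with constantly many more, is PPAD-hard for some constant $\epsilon$. Their proof rests on Rubinstein's inapproximability theorem for generalized circuits. We give a short proof that starts from the definition of PPAD and uses no earlier hardness result. It applies to probability measures and to every $\epsilon<1/27$. The same gadget shows that deciding whether $n-1$ cuts suffice is NP-hard.
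\end{abstract}

\section{Introduction}

Imagine that two institutes share a telescope for a year. Each astronomer has favourite nights, and each should find the two allotments of observing time about equally good. Can such a schedule be found quickly, if the telescope may change hands only once per astronomer? Does it help if everyone tolerates an imbalance of a few percent?

This is the \emph{Consensus-halving problem} \cite{SS}. There are $n$ agents with valuations over an interval, which is to be cut in at most $n$ places. The pieces are then grouped into two portions, and no agent may prefer one portion by more than $\epsilon$. A solution always exists, but the main theorem of \cite{FFGZ} says that finding one is PPAD-hard even for a constant $\epsilon$.

The proofs of this theorem that we know of all come at the end of a long chain of reductions. Most of the chain serves to turn a path-following problem into a fixed point problem that tolerates constant error. In this paper, we replace the whole chain by one explicit formula and one small decoding circuit.

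\subsection{Our results}

For every constant $0<\epsilon<1/27$, and for valuations that are probability measures with step densities, we prove the following.
\begin{itemize}
\item Finding an $\epsilon$-approximate solution with $n$ cuts is PPAD-hard (Theorem~\ref{thm:main}). This remains true with $n+k$ cuts for any constant $k$ (Theorem~\ref{thm:extra}).
\item Deciding whether there is an $\epsilon$-approximate solution with $n-1$ cuts is NP-hard (Theorem~\ref{thm:np}).
\end{itemize}
These are the hardness theorems of \cite{FFGZ} with an explicit constant, and our contribution is the proof. The PPAD-hardness argument has three steps.
\begin{itemize}
\item One agent simulates one threshold gate. There is a single type of gate, and no errors have to be tracked (Section~\ref{sec:agents}).
\item An \EOL\ graph is encoded as an angle on a square, by a sum with one term per edge. Angles add, so edges may cross without any crossing gadget (Section~\ref{sec:angle}).
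\item A point of the square is represented in Gray code. Five copies of a Boolean circuit and two majority votes then force this point to reveal an end of a line. We need no embedding into high dimension and no sorting or averaging of polynomially many samples (Section~\ref{sec:circuit}).
\end{itemize}

\subsection{Related work}

The existence of a solution with $n$ cuts follows from the theorem of Hobby and Rice \cite{HR}; see also Simmons and Su \cite{SS}. The reduction in \cite{FFGZ} analyses eight gadgets that simulate the gates of a generalized circuit, and then invokes the theorem of Rubinstein \cite{Rub}. One can shorten the simulation by starting from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{Pure}. The work then lies in the hardness of that problem, which they derive from a high-dimensional Sperner problem using polynomially many circuit copies and a sorting network.

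Filos-Ratsikas and Goldberg proved that Consensus-halving is PPA-complete for inverse-exponential \cite{FG18} and inverse-polynomial \cite{FG19} precision, and their proof was simplified in \cite{FHSZ}. PPA-hardness was extended to every $\epsilon<1/5$ in \cite{DFHM}, and to every $\epsilon<1/3$ by Liu, Xing and Yan \cite{LXY}. The last two results are stronger than Theorem~\ref{thm:main}, and we do not recover them. They rely on the hardness of the two-dimensional Tucker problem \cite{ABB}, on folding that problem into high dimension, and on controlling cuts that leave their intended regions.

Several of our ingredients are borrowed. Trapping a cut with two heavy blocks, and absorbing extra cuts with disjoint copies, are ideas from \cite{FFGZ}. Our agent is a variant of the one-agent gates of \cite{FHSZ,DFHM}, and our threshold circuits are close to threshold games \cite{PP} and to \textsc{Pure-Circuit}. Vector fields that turn across a hidden path go back to Hirsch, Papadimitriou and Vavasis \cite{HPV}. Routing edges along private rows and columns is due to Chen and Deng \cite{CD}, who rewire the paths wherever they cross; we have not seen the sum~\eqref{eq:theta} used in place of this rewiring. Outvoting badly decoded samples is the method of \cite{DGP,CDT}, and our staggered thresholds play the role of the purification gate of \cite{Pure}. The fact that iterating the tent map produces a Gray code with at most one undetermined digit underlies the work of Tsuiki \cite{Tsu}, and Gray codes are used for the same reason in metastability-containing circuits \cite{FFL}. Finally, Hansen, Li and Nie \cite[Section~6]{HLN} recently reduced a two-dimensional Sperner problem to a restricted form of \textsc{Pure-Circuit}. This is the closest precedent for Section~\ref{sec:circuit} that we know of. We have not compared their gadgets with ours, and we claim no priority for that step taken alone.

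\section{Preliminaries}

The object is the interval $[0,1]$. Agent $i$ has a probability measure $\mu_i$ on it, whose density is a step function with rational breakpoints and heights. A partition is given by rational cut points and a label $+$ or $-$ for each resulting piece. The pieces with these labels form the portions $O_+$ and $O_-$ respectively.

\begin{problem}[$(n,k,\epsilon)$-\CSH]\ \\
\textbf{Input:} The densities of $\mu_1,\dots,\mu_n$.\\
\textbf{Output:} A partition with at most $k$ cuts in which $|\mu_i(O_+)-\mu_i(O_-)|\le\epsilon$ for all $i$.
\end{problem}

\noindent For $k=n-1$ there may be no such partition, and the problem is to decide whether there is one. A search problem is \emph{PPAD-hard} if the following problem reduces to it in polynomial time \cite{Pap}.

\begin{problem}[\EOL]\ \\
\textbf{Input:} Boolean circuits $S,P$ mapping $\{0,\dots,N-1\}$ to itself, where $N=2^m$ and $P(0)=0\ne S(0)$.\\
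\textbf{Output:} A vertex $v$ with $P(S(v))\ne v$, or a vertex $v\neq0$ with $S(P(v))\ne v$.
\end{problem}

\noindent Draw an edge $u\to v$ whenever $S(u)=v$ and $P(v)=u$. The degrees $\ideg(v)$ and $\odeg(v)$ are at most $1$, and $\ideg(0)=0$. We assume that $\odeg(0)=1$, since otherwise $0$ is a solution. An \emph{endpoint} is a vertex $v\ne0$ with $\ideg(v)\ne\odeg(v)$. Every endpoint is a solution.

\subsection{Threshold Circuits}

A \emph{threshold circuit} consists of nodes $1,\dots,n$, each with a list of at most $13$ inputs. An input is a node or the constant $1$. Repeated inputs and cycles are allowed. Given values $h_1,\dots,h_n\in[-1,1]$ for the nodes, let $s_j$ be the sum of the values of the inputs of node $j$. The values form a \emph{solution} if, for every $j$,
\[
s_j\ge1\ \Longrightarrow\ h_j=-1,\qquad\qquad s_j\le-1\ \Longrightarrow\ h_j=1.
\]
When building circuits we identify a node with its value, and we write $\langle s\rangle$ for a new node with input sum $s$. The node $\langle1\rangle$ equals $-1$, so any integer $c$ can be added to a sum at the cost of $|c|$ inputs. Define
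\[
\sg(s)=\langle\langle s\rangle\rangle,\qquad \neg a=\langle a\rangle,\qquad a\wedge b=\sg(a+b-1).
\]
In a solution, $\sg(s)=\sign(s)$ whenever $|s|\ge1$.

We call the values $1$ (true) and $-1$ (false) \emph{pure}, and we call a word pure if all its entries are pure. Using $\neg$ and $\wedge$, we can place any Boolean circuit inside a threshold circuit. Its outputs are correct if its inputs are pure, and they lie in $[-1,1]$ in any case.

\section{$(n,n+k,\epsilon)$-\CSH\ is PPAD-hard}

Fix $0<\epsilon<1/27$. We first show that Consensus-halving can solve any threshold circuit. We then build a threshold circuit whose solutions reveal an endpoint.

\subsection{From Threshold Circuits to Consensus-halving}\label{sec:agents}

Given a threshold circuit with $n$ nodes, divide $[0,3n+1]$ into unit intervals, named from left to right
\[
C_0,\quad L_1,C_1,R_1,\quad L_2,C_2,R_2,\quad\dots,\quad L_n,C_n,R_n.
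\]
The interval $C_j$ stands for node $j$, and $C_0$ stands for the constant $1$, which we regard as input number $0$. For $j\ge1$, we call $L_j\cup C_j\cup R_j$ the \emph{zone} of $j$. Agent $j$ has density
\[
7\cdot\mathbf 1_{L_j\cup R_j}+\sum_{i\text{ input of }j}\mathbf 1_{C_i},
\]
where inputs are counted with multiplicity. Her total mass is at most $14+13=27$. The instance is obtained by rescaling the line to $[0,1]$ and normalizing each total mass to $1$.

\begin{lemma}\label{lem:agents}
Any $\epsilon$-approximate partition of this instance with at most $n$ cuts yields, in polynomial time, a solution of the threshold circuit.
\end{lemma}

\begin{proof}
We work before rescaling and normalizing, so every discrepancy is at most $27\epsilon<1$. Let $D(A)=|A\cap O_+|-|A\cap O_-|$ be the signed length of a set $A$. Put $h_i=D(C_i)$ and $g_j=D(L_j\cup R_j)$, and let $s_j$ be the sum of $h_i$ over the inputs $i$ of $j$. Agent $j$ guarantees that
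\begin{equation}\label{eq:balance}
|7g_j+s_j|<1.
\end{equation}
If the zone of $j$ had no cut in its interior, we would have $|7g_j|=14$ and $|s_j|\le13$, contradicting~\eqref{eq:balance}. So each of the $n$ zones contains exactly one cut, and there are no other cuts. In particular $C_0$ is uncut. Exchanging the two labels if necessary, we may assume that $h_0=1$.

Suppose that $s_j\ge1$, so that $g_j<0$ by~\eqref{eq:balance}. As the zone has only one cut, any piece that overlaps $C_j$ in positive length covers $L_j$ or $R_j$. If such a piece were labelled $+$, we would have $g_j\ge0$. Hence $h_j=-1$. Symmetrically, $s_j\le-1$ gives $h_j=1$.
\end{proof}

\subsection{From End-of-Line to an Angle Function}\label{sec:angle}

Fix an instance of \EOL. For each vertex $v$, let
\[
\varphi_v(t)=\min\{1,\max\{0,t-v\}\}
\]
be the ramp that rises from $0$ to $1$ on $[v,v+1]$. Let $\psi_v=\varphi_v$ for $v\ne0$, and let $\psi_0$ be the constant $1/2$. For $(x,y)\in[0,N]^2$, define
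\begin{equation}\label{eq:theta}
\theta(x,y)=\sum_{u\to v}\varphi_u(y)\,\bigl(\psi_u(x)-\psi_v(x)\bigr).
\end{equation}
We think of $\theta$ as an angle measured in full turns. As $y$ grows, the edges are switched on one at a time. At $y=N$, the sum telescopes along each path and only the ends of the paths remain.

\begin{lemma}\label{lem:angle}
The function $\theta$ has the following properties.
\begin{enumerate}
\item[(a)] At rational points, $\theta \bmod 1$ can be computed in polynomial time.
\item[(b)] $|\theta(x,y)-\theta(x',y')|\le|x-x'|+|y-y'|$.
\item[(c)] $\theta(x,0)=0$, \ $\theta(0,y)\in[0,\frac12]$ \ and \ $\theta(N,y)\in[-\frac12,0]$.
\item[(d)] $\theta(x,N)\equiv\frac12\pmod 1$, unless $\lfloor x\rfloor$ is an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $\varphi_v(t)$ is an integer unless $v=\lfloor t\rfloor$, and no edge enters $0$. So the term of $u\to v$ is an integer unless $u\in\{0,\lfloor x\rfloor,\lfloor y\rfloor\}$ or $v=\lfloor x\rfloor$. This leaves at most four edges, which we find using $S$ and $P$.

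(b) As $y$ ranges over $[u,u+1]$, only the term of the edge leaving $u$ can vary, and its slope lies in $[-1,1]$. As $x$ ranges over $[v,v+1]$, only $\psi_v$ can vary, and its slope is $0$ or $1$. Its coefficient in~\eqref{eq:theta} lies in $[-1,1]$, since an edge leaving $v$ contributes a number in $[0,1]$ and an edge entering $v$ contributes a number in $[-1,0]$.

(c) At $y=0$, every term vanishes. For $v\ne0$ we have $\psi_v(0)=0$ and $\psi_v(N)=1$. So at $x=0$ and $x=N$ only the edge leaving $0$ contributes, giving $\varphi_0(y)/2$ and $-\varphi_0(y)/2$ respectively.

(d) Since $\varphi_u(N)=1$ for all $u$,
\[
\theta(x,N)=\frac12+\sum_{v\ne0}\bigl(\odeg(v)-\ideg(v)\bigr)\varphi_v(x).
\]
The term of $v$ is an integer unless $v$ is an endpoint and $v=\lfloor x\rfloor$.
\end{proof}

\subsection{From the Angle Function to a Threshold Circuit}\label{sec:circuit}

We represent coordinates in the reflected Gray code. The \emph{rank} $\rho(w)\in\{0,\dots,2^b-1\}$ of a word $w\in\{-1,1\}^b$ is defined recursively. The empty word has rank $0$, and for $w$ of length $b$,
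\[
\rho(-1,w)=\rho(w),\qquad\qquad\rho(1,w)=2^{b+1}-1-\rho(w).
\]
Thus $(-1,\dots,-1)$ has rank $0$, and the word $e_b=(1,-1,\dots,-1)$ of length $b$ has rank $2^b-1$; here $e_0$ is the empty word. It follows that $(-1,e_b)$ and $(1,e_b)$ have ranks $2^b-1$ and $2^b$. Prepending the same symbol to two words of equal length preserves the distance between their ranks. Hence, for every pure word $a$,
\begin{equation}\label{eq:gray}
|\rho(a,-1,e_b)-\rho(a,1,e_b)|=1.
\end{equation}

Let $B=m+4$. A \emph{decoder} takes one node $z_1$ and produces five words $w^r=(w^r_1,\dots,w^r_B)$, indexed by $r\in\{-2,-1,0,1,2\}$. It consists of the nodes
\[
z_{i+1}=\sg(7z_i+6)\wedge\neg\,\sg(7z_i-6)\quad(1\le i<B),\qquad\qquad w_i^r=\sg(7z_i+2r)\quad(1\le i\le B).
\]
No node has more than $13$ inputs. The step from $z_i$ to $z_{i+1}$ is a crude tent map. It need not be accurate, because we never ask the words to approximate $z_1$. We only need them to be close to one another, and to be extreme when $z_1$ is.

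\begin{lemma}\label{lem:decoder}
In any solution of a threshold circuit containing a decoder, the following hold.
\begin{enumerate}
\item[(a)] If $z_1=-1$, all five words are pure and have rank $0$. If $z_1=1$, all five are pure and have rank $2^B-1$.
\item[(b)] At least four of the words are pure, and the ranks of any two pure words differ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give three facts, the last two for $i<B$:
\begin{enumerate}
\item[(i)] if $|z_i|\ge5/7$, then $w_i^r=\sign(z_i)$ for all $r$;
\item[(ii)] if $|z_i|<5/7$, then $\sg(7z_i+6)=1$ and $\sg(7z_i-6)=-1$, so $z_{i+1}=1$;
\item[(iii)] if $z_i$ is pure, then $\sg(7z_i+6)=\sg(7z_i-6)=z_i$, so $z_{i+1}=-1$.
\end{enumerate}
By (i) and (iii), if $z_i$ is pure then every word reads $(z_i,-1,\dots,-1)$ from position $i$ onwards. Taking $i=1$ proves (a).

If $|z_i|\ge5/7$ for all $i$, then the five words are pure and equal. Otherwise, let $i$ be the first position with $|z_i|<5/7$. By (i), the words share a pure prefix of length $i-1$. By (ii) and the previous paragraph, they all end in $e_{B-i}$. The five numbers $7z_i+2r$ are spaced $2$ apart, so at most one lies in $(-1,1)$, and at most one word is impure at position $i$. Now (b) follows from~\eqref{eq:gray}.
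\end{proof}

Let a pure word $w$ of length $B$ represent the coordinate $N\rho(w)/(2^B-1)\in[0,N]$. Consecutive ranks then represent coordinates at distance $N/(16N-1)\le1/15$, and a pair of pure words represents a point $p\in[0,N]^2$. The signs of
\[
\sin 2\pi\theta(p)\qquad\text{and}\qquad\cos2\pi\theta(p),
\]
with zero counted as positive, are found by comparing $\theta(p)\bmod1$ with multiples of $1/4$. By Lemma~\ref{lem:angle}(a), we can construct in polynomial time a Boolean circuit $\Lambda$ that computes these two signs from the two words.

Our threshold circuit consists of two decoders, with input nodes $X$ and $Y$, and five copies of $\Lambda$. Copy $r$ reads word $r$ of the first decoder as its $x$-coordinate and word $r$ of the second as its $y$-coordinate. Call its outputs $\alpha_r$ (for the sine) and $\beta_r$ (for the cosine). We close the loop by defining
\[
X=\sg\Bigl(\sum_r\alpha_r\Bigr),\qquad\qquad Y=\sg\Bigl(\sum_r\beta_r\Bigr).
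\]

\begin{lemma}\label{lem:circuit}
Any solution of this threshold circuit yields an endpoint in polynomial time.
\end{lemma}

\begin{proof}
Call $r$ \emph{good} if both words read by copy $r$ are pure, and in that case let $p_r=(x_r,y_r)$ be the point they represent. By Lemma~\ref{lem:decoder}(b), at least three indices are good, and their points differ by at most $1/15$ in each coordinate. By Lemma~\ref{lem:angle}(b), the values $\theta(p_r)$ lie in an interval of length $2/15<1/4$. Every zero of $\sin2\pi t$ is at distance at least $1/4$ from every zero of $\cos2\pi t$. So one of these two functions is strictly positive throughout the interval, or strictly negative throughout it.

All good copies output this common sign. The corresponding sum of five outputs has the same sign and absolute value at least $3-2=1$, so the corresponding node $X$ or $Y$ equals that sign. By Lemma~\ref{lem:decoder}(a), one of the following holds for all good $r$:
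\begin{itemize}
\item $\sin2\pi\theta(p_r)>0$ and $x_r=N$;
\item $\sin2\pi\theta(p_r)<0$ and $x_r=0$;
\item $\cos2\pi\theta(p_r)<0$ and $y_r=0$;
\item $\cos2\pi\theta(p_r)>0$ and $y_r=N$.
\end{itemize}
Each of the first three contradicts Lemma~\ref{lem:angle}(c). So the fourth holds, and $\theta(x_r,N)\not\equiv\frac12\pmod1$. By Lemma~\ref{lem:angle}(d), $\lfloor x_r\rfloor$ is an endpoint for any good $r$.
\end{proof}

\noindent The main theorem follows.

\begin{theorem}\label{thm:main}
For every constant $0<\epsilon<1/27$, $(n,n,\epsilon)$-\CSH\ is PPAD-hard.
\end{theorem}

\begin{proof}
Given an instance of \EOL, build the threshold circuit above, and then the agents of Section~\ref{sec:agents}. Both steps take polynomial time. By Lemmas~\ref{lem:agents} and~\ref{lem:circuit}, any $\epsilon$-approximate partition with at most $n$ cuts yields an endpoint in polynomial time.
\end{proof}

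\noindent The copying argument of \cite{FFGZ} handles additional cuts with no loss in $\epsilon$.

\begin{theorem}\label{thm:extra}
For every constant $0<\epsilon<1/27$ and every constant integer $k\ge0$, $(n,n+k,\epsilon)$-\CSH\ is PPAD-hard.
\end{theorem}

\begin{proof}
Take an instance from Theorem~\ref{thm:main} with $n_0$ agents. Place $k+1$ scaled copies of it side by side, each with its own agents, so that $n=(k+1)n_0$. Since $n+k<(k+1)(n_0+1)$, any solution has at most $n_0$ cuts in the interior of some copy. Its restriction to that copy solves the original instance.
\end{proof}

\section{$(n,n-1,\epsilon)$-\CSH\ is NP-hard}

The remaining hardness result of \cite{FFGZ} needs only the gadget of Section~\ref{sec:agents}. As in that paper, we encode a formula and add one agent who checks its output.

\begin{theorem}\label{thm:np}
For every constant $0<\epsilon<1/27$, $(n,n-1,\epsilon)$-\CSH\ is NP-hard.
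\end{theorem}

\begin{proof}
We reduce from \textsc{3SAT}. For each variable, create a node $z$ with no inputs, and represent its positive and negative literals by $\sg(2z-1)$ and $\langle2z+1\rangle$. Represent a clause with literals $a,b,c$ by $\sg(a+b+c+2)$. Combine the clauses with $\wedge$ into a node $o$, and let $f$ be the node $\langle1\rangle$. Let $n-1$ be the total number of nodes. Take the agents of Section~\ref{sec:agents}, and add an $n$-th agent whose measure is uniform on $C_o\cup C_f$.

Suppose that there is an $\epsilon$-approximate partition with at most $n-1$ cuts. Lemma~\ref{lem:agents}, applied to the first $n-1$ agents, gives a solution $h_j=D(C_j)$ of the circuit. We have $h_f=-1$, so the last agent forces $h_o>-1$. Set a variable to true exactly when its node is positive. Then every false literal has value $-1$, and hence so does every false clause. Moreover, $a\wedge b=-1$ as soon as one of $a,b$ equals $-1$. A false clause would therefore give $h_o=-1$, so the formula is satisfied.

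Conversely, set the variable nodes to $\pm1$ according to a satisfying assignment. Evaluate the other nodes in order by $h_j=-\sign(s_j)$; their input sums are odd integers. This gives $h_o=1$ and $h_f=-1$. Use one cut per zone, with labels alternating and $C_0$ labelled $+$. In the zone of $j$, exactly one side of the cut has the label $h_j$. Place the cut so that this side covers one of $L_j,R_j$, all of $C_j$, and a length $|s_j|/14$ of the other. Then $D(C_j)=h_j$ and $7g_j=h_j|s_j|=-s_j$, so agent $j$ is exactly balanced. The last agent is also exactly balanced, because $h_o+h_f=0$.
\end{proof}

\section{Conclusion and Future Work}

The hardness of Consensus-halving at constant precision can be proved directly from \EOL, in two dimensions and with five evaluations of one Boolean circuit. We chose the constant $1/27$ to keep the gates simple and did not optimize it.

Our argument confines every cut to its own zone, whereas the PPA-hardness proofs of \cite{DFHM,LXY} depend on cuts that are free to move. It would be interesting to know whether the decoder can be made to withstand such cuts, and whether~\eqref{eq:theta} has an analogue for undirected graphs. Together, these might give an equally short proof of PPA-hardness.

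\begin{thebibliography}{99}
\bibitem{ABB} J.~Aisenberg, M.~L.~Bonet and S.~Buss. 2-D Tucker is PPA complete. \emph{J. Comput. Syst. Sci.} 108, 2020.
\bibitem{CD} X.~Chen and X.~Deng. On the complexity of 2D discrete fixed point problem. \emph{Theor. Comput. Sci.} 410, 2009.
\bibitem{CDT} X.~Chen, X.~Deng and S.-H.~Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.
\bibitem{DGP} C.~Daskalakis, P.~W.~Goldberg and C.~H.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Constant inapproximability for PPA. \emph{STOC} 2022. arXiv:2201.10011.
\bibitem{Pure} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{J. ACM} 71, 2024. arXiv:2209.15149.
\bibitem{FFGZ} A.~Filos-Ratsikas, S.~K.~S.~Frederiksen, P.~W.~Goldberg and J.~Zhang. Hardness results for consensus-halving. \emph{MFCS} 2018. arXiv:1609.05136.
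\bibitem{FG18} A.~Filos-Ratsikas and P.~W.~Goldberg. Consensus halving is PPA-complete. \emph{STOC} 2018.
\bibitem{FG19} A.~Filos-Ratsikas and P.~W.~Goldberg. The complexity of splitting necklaces and bisecting ham sandwiches. \emph{STOC} 2019.
\bibitem{FHSZ} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki and M.~Zampetakis. Consensus-halving: Does it ever get easier? \emph{EC} 2020. arXiv:2002.11437.
\bibitem{FFL} S.~Friedrichs, M.~F\"ugger and C.~Lenzen. Metastability-containing circuits. \emph{IEEE Trans. Computers} 67, 2018.
\bibitem{HLN} K.~A.~Hansen, Y.~Li and X.~Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716.
\bibitem{HPV} M.~D.~Hirsch, C.~H.~Papadimitriou and S.~A.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity} 5, 1989.
\bibitem{HR} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16, 1965.
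\bibitem{LXY} Z.~Liu, J.~Xing and Y.~Yan. The PPA-hardness threshold for consensus halving. arXiv:2612.46886.
\bibitem{Pap} C.~H.~Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{J. Comput. Syst. Sci.} 48, 1994.
\bibitem{PP} C.~H.~Papadimitriou and B.~Peng. Public goods games in directed networks. \emph{EC} 2021.
\bibitem{Rub} A.~Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM J. Comput.} 47, 2018. arXiv:1405.3322.
\bibitem{SS} F.~W.~Simmons and F.~E.~Su. Consensus-halving via theorems of Borsuk-Ulam and Tucker. \emph{Math. Social Sci.} 45, 2003.
\bibitem{Tsu} H.~Tsuiki. Real number computation through Gray code embedding. \emph{Theor. Comput. Sci.} 284, 2002.
\end{thebibliography}

\end{document}
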